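\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Int}{\operatorname{Int}}

\title[On the vanishing of the Rokhlin invariant: a short proof]
{A short proof of the vanishing of the Rokhlin invariant of amphichiral homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casson proved that an integral homology $3$--sphere $M$ with an
orientation reversing self--homeomorphism has Rokhlin invariant zero.
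We give a short proof which uses only homology, Stiefel--Whitney classes and transversality.
In the space of unordered pairs of points of $M\setminus\{pt\}$, the zero set of a section of a
plane bundle is a spin $4$--manifold bounded by a connected sum of three copies of $\pm M$.
Its signature is independent of all choices and changes sign with the orientation of $M$.
The plane bundle is adapted from Moriyama's proof of the same theorem.
\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}
An oriented integral homology $3$--sphere $M$ bounds a smooth compact spin $4$--manifold.
By Rokhlin's theorem, the signature of that manifold modulo $16$ depends only on $M$;
this residue is the Rokhlin invariant $\mu(M)$.
One calls $M$ \emph{amphichiral} if $M\cong -M$. The subject of this paper is the implication
\begin{equation}\label{eq:vanish}
  M\cong -M \quad\Longrightarrow\quad \mu(M)=0 .
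\end{equation}
Since $\mu$ takes only the values $0$ and $8$, it does not follow from $\mu(-M)=-\mu(M)$.

Casson obtained \eqref{eq:vanish} by lifting $\mu/8$ to an integer $\lambda$ with
$\lambda(-M)=-\lambda(M)$. His construction counts $SU(2)$--representations of $\pi_1(M)$,
and is compared with $\mu$ by a surgery formula~\cite{AM}.
Moriyama~\cite{Mor} later found a proof in terms of signatures.
It associates with $M$ a $6$--dimensional ``spin $e$-manifold'', computes the cobordism group
of such objects, and shows that the class of this one vanishes.
We give a proof in which no cobordism group is computed and no surgery formula is needed.

\begin{remark}
Special cases were known before Casson's work. For instance, Kawauchi~\cite{Kaw} treated
orientation reversing maps of finite order; see \cite[Section~1.1]{Mor} for further references.
Walker~\cite{Wal} extended \eqref{eq:vanish} to $\Z/2$--homology spheres.
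Like \cite{Mor}, the present paper deals with integral homology spheres.
\end{remark}

\subsection{Outline of the proof}
Let $N$ be the compactified space of unordered pairs of distinct points in the punctured
manifold $M$. It is a $6$--manifold with the homology of $\RP^2$.
Its boundary carries a natural plane bundle, with a section whose zero set is a connected sum of
three copies of $\pm M$. The homology of $N$ now does three things.
\begin{enumerate}
\item Since $H_3(N;\Z)=0$, the bundle extends over $N$. The zero set of a generic extension of the
section is an oriented $4$--manifold $X$.
\item Since Stiefel--Whitney classes on $N$ can be read off on $\RP^2$, the manifold $X$ is spin.
\item Since $H_4(N;\Z)=0$, any two such manifolds $X$ are joined by a cobordism,
and this shows that they have the same signature.
\end{enumerate}
Reversing the orientation of $M$ replaces $X$ by $-X$.

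\subsection{Main results}

\begin{mainthm}\label{thm:main}
The integer $\zeta(M)=\Sign X$ is an invariant of the oriented integral homology
$3$--sphere $M$, and it has the following properties.
\begin{enumerate}
\item\label{it:odd} $\zeta(-M)=-\zeta(M)$.
\item\label{it:lift} $\zeta(M)\equiv\mu(M)\pmod{16}$.
\end{enumerate}
\end{mainthm}

\begin{maincor}[Casson]\label{cor:main}
Every amphichiral integral homology $3$--sphere $M$ has $\mu(M)=0$.
\end{maincor}

\begin{proof}
If $M\cong -M$, then $\zeta(M)=0$ by \eqref{it:odd}. Hence $\mu(M)=0$ by \eqref{it:lift}.
\end{proof}

\subsection{Plan of the paper}
Section~\ref{sec:notation} lists the classical facts that we use.
Sections~\ref{sec:N}, \ref{sec:F} and~\ref{sec:X} construct $N$, the plane bundle and $X$,
in this order. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\subsection{Remarks}

\begin{remark}
The closest earlier work is \cite{Mor}, and its central idea is also central here:
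a plane bundle, equivariant for the exchange of the two points, has a spin zero set in the
quotient because its Stiefel--Whitney classes match those of the tangent bundle.
The three copies of $M$ occur there as well.
Moriyama uses a closed zero set, whose signature modulo $32$ decides the vanishing of a
cobordism class. The $4$--manifold bounded by the copies of $M$ then comes from a
null--cobordism.

Our change is to leave the boundary open and take \emph{the zero set itself} as that $4$--manifold.
The invariance of its signature then has a direct proof (Proposition~\ref{prop:inv}).
This removes $e$-manifolds and their invariant~\cite{Mor2}, their spin cobordism group,
the equivariant map to $\mathbb{C}P^3$, and all Pontryagin numbers.
The shortcut in the appendix of \cite{Mor} avoids the invariant but keeps the other steps.
Those intermediate results are neither used nor reproved here.
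Rokhlin's theorem enters only through the definition of $\mu$.
\end{remark}

\begin{remark}
The two--point configuration space of a punctured homology sphere, with its Gauss map near infinity,
comes from Kontsevich~\cite{Kon} and Kuperberg--Thurston~\cite{KT}.
Boundary conditions given by a vector field were used by Lescop~\cite{Les} and Shimizu~\cite{Shi};
our boundary zero set is the unordered version of Shimizu's boundary cycle.
In view of \cite{KT} and the announcement in \cite{Mor}, we expect $\zeta$ to be a multiple of
$\lambda$. We do not prove or need this.
\end{remark}

\section{Notation}\label{sec:notation}

Manifolds are smooth and may have corners, which are rounded when necessary.
We write $I=[0,1]$. Homology has integer coefficients unless others are shown.
A section of a vector bundle is \emph{transverse} if its restriction to every stratum
(interior, faces and corners) is transverse to zero.
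A transverse section given on the boundary extends to a transverse section on the whole manifold.

We use the following classical facts.
\begin{enumerate}
\item[(a)] A homeomorphism between smooth $3$--manifolds can be approximated by a
diffeomorphism~\cite{Mun}. So we may work with diffeomorphisms throughout.
\item[(b)] (Disk theorem~\cite{Pal}.) Two embeddings of the closed ball $D^3$ into a closed connected
oriented $3$--manifold, both preserving or both reversing orientation, differ by an
orientation preserving diffeomorphism of the manifold.
\item[(c)] The signature of the boundary of a compact oriented $5$--manifold is zero.
The signature is additive when $4$--manifolds are glued along boundary components.
\item[(d)] For integral homology spheres, $\mu$ is additive under connected sum and
$\mu(-M)=\mu(M)\in\{0,8\}$, because an even unimodular form has signature divisible by $8$.
\item[(e)] (Vietoris--Begle theorem~\cite[Section~6.9]{Spa}.) A continuous surjection between compact manifolds,
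whose fibers are polyhedra with the rational cohomology of a point, induces an isomorphism on
rational cohomology.
\end{enumerate}

\section{Construction of $N$}\label{sec:N}

Let $M$ be an oriented integral homology $3$--sphere. Choose an orientation reversing embedding
$\varphi\colon D^3\to M$, and put
\[
  M'=M\setminus\{\varphi(0)\},\qquad K=M\setminus\varphi(\Int D^3).
\]
Define a smooth proper map $f\colon M'\to\R^3$ by
\[
  f|_K=0,\qquad
  f(\varphi(z))=\exp\Bigl(\frac{-1}{1-|z|}\Bigr)\frac{z}{|z|^2}\quad(0<|z|<1).
\]
It collapses $K$ to the origin, and restricts to an orientation preserving diffeomorphism
$M'\setminus K\to\R^3\setminus\{0\}$. Set
\[
  B=\{x\in M' : |f(x)|\le 1\},\qquad
  Y=\{(x,y)\in M'\times M' : |f(x)|^2+|f(y)|^2\le 2\}.
\]
These are compact manifolds with boundary, and $B$ is $M$ minus an open ball.
They deformation retract radially onto $K$ and $K\times K$, so both are acyclic.

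The diagonal $\Delta\subset Y$ is a copy of $B$ and is transverse to $\partial Y$.
Identify its normal bundle with $TB$ by $(\xi,\eta)\mapsto\xi-\eta$.
Let $C$ be the blow--up of $Y$ in which $\Delta$ is replaced by the bundle of rays in $TB$.
We give $C$ the product orientation of $M\times M$.
The exchange $(x,y)\mapsto(y,x)$ induces a free, orientation reversing involution $\iota$ of $C$.
We define
\[
  N=C/\iota .
\]
Thus $N$ is a compact $6$--manifold with corners, and $C$ is its orientation cover.

The boundary of $N$ has two faces. The face $\partial_0N$ comes from $\Delta$; it is the bundle of
lines $\ell\subset T_xB$, $x\in B$. The face $\partial_1N$ comes from $\partial Y$.
Near the corner where they meet, we have coordinates $(m,t,u)$ on $C$ given by
\begin{equation}\label{eq:corner}
  f(x)=m+tu,\quad f(y)=m-tu,\qquad u\in S^2,\quad t\ge0,\quad |m|^2+t^2\le1,
\end{equation}
in which $\iota$ is $u\mapsto -u$.

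Fix an interior point of $B$, and let $\RP^2\subset\partial_0N$ be the fiber over it.

\begin{lemma}\label{lem:hom}
The inclusion $\RP^2\to N$ induces an isomorphism on homology.
\end{lemma}

\begin{proof}
We have $C\simeq Y\setminus\Delta$, and both $Y$ and $\Delta$ are acyclic. The exact sequence of the pair
and the Thom isomorphism give
\[
  \widetilde H_k(C)\cong H_{k+1}(Y,Y\setminus\Delta)\cong H_{k-2}(\Delta).
\]
So the normal sphere $S^2\subset C$ which covers $\RP^2$ carries all the homology of $C$.
The chain complex of $(C,S^2)$ is therefore an acyclic, non--negatively graded complex of free
$\Z[\Z/2]$--modules, and hence is contractible. Tensoring it with $\Z$ over $\Z[\Z/2]$ gives
$H_*(N,\RP^2)=0$.
\end{proof}

\section{A plane bundle}\label{sec:F}

Consider a vector bundle over a subspace of $N$ or of $I\times N$. A \emph{twisted orientation} of it is an
orientation of its pull--back to the double cover given by $C$ which is reversed by $\iota$.
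The orientation of $C$ is a twisted orientation of $TN$.

If $(x,y)\in\partial Y$ and $x\ne y$, then $x$ and $y$ are not both in $K$, and so $f(x)\neq f(y)$.
Hence there is a smooth map
\[
  \gamma\colon\partial_1N\to\RP^2,\qquad \gamma(\{x,y\})=\R\cdot(f(x)-f(y)),
\]
which equals $\R u$ in the coordinates \eqref{eq:corner}.
It is a submersion: rotating $f(x)$ and $f(y)$ simultaneously about the origin, with a point of $K$
staying fixed, moves $\gamma$ in any desired direction.

Define a plane bundle $F_\partial$ over $\partial N$ by giving its fibers:
\[
  T_xB/\ell\quad\text{over }\ \ell\in\partial_0N,\qquad\qquad
  \R^3/\gamma(p)\quad\text{over }\ p\in\partial_1N .
\]
The two are identified along the corner by $df$.
A lift of a point of $\partial N$ to $C$ gives a direction to the line $\ell$ or $\gamma(p)$.
Together with the orientation of $M$ or $\R^3$, this direction orients the quotient plane.
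Thus $F_\partial$ has a twisted orientation.

\begin{lemma}\label{lem:ext}
Let $N'$ be $N$ or $I\times N$. Every plane bundle over $\partial N'$ with a twisted orientation
extends over $N'$, together with its twisted orientation.
\end{lemma}

\begin{proof}
Such bundles correspond to lifts, through $\det\colon BO(2)\to BO(1)$, of the classifying map of the
double cover. The fiber of $\det$ is $BSO(2)=K(\Z,2)$, and the monodromy acts on $\Z$ by $-1$.
So the only obstruction to extending a lift lies in $H^3(N',\partial N';\Z^w)$, where $\Z^w$ is the
orientation system of $N'$. By Poincar\'e--Lefschetz duality, this group is $H_3(N)$ if $N'=N$, and
$H_4(N)$ if $N'=I\times N$. Both vanish by Lemma~\ref{lem:hom}.
\end{proof}

\begin{lemma}\label{lem:w}
If $F$ is an extension of $F_\partial$ over $N$, then the total Stiefel--Whitney classes satisfy
$w(F)=w(TN)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hom}, it suffices to compare the restrictions to $\RP^2$.
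Let $a$ generate $H^1(\RP^2;\Z/2)$.
The normal bundle of $\RP^2$ in $N$ is trivial, since $\RP^2$ is a fiber of $\partial_0N\to B$.
So $w(TN)$ restricts to $(1+a)^3=1+a+a^2$.
The bundle $F|_{\RP^2}$ is the quotient of a trivial bundle by the tautological line bundle.
So $w(F)$ restricts to $(1+a)^{-1}=1+a+a^2$.
\end{proof}

\section{A spin $4$--manifold}\label{sec:X}

Put $e=(0,0,1)\in\R^3$. Choose a nowhere vanishing vector field $v$ on $B$ such that $df(v)=e$ near
$\partial B$. Such a field exists. Indeed, by the Poincar\'e--Hopf formula, the obstruction in
$H^3(B,\partial B)\cong\Z$ depends only on the field along $\partial B$ and on $\chi(B)=1$.
It is therefore the same as for the constant field on $D^3$, which is zero.

Define a section $s_v$ of $F_\partial$ by
\begin{equation}\label{eq:sv}
  s_v(\ell)=v(x)\bmod\ell\quad\text{on }\partial_0N,\qquad\qquad
  s_v(p)=e\bmod\gamma(p)\quad\text{on }\partial_1N .
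\end{equation}
For a fixed non--zero vector $c\in\R^3$, the section $\ell\mapsto c\bmod\ell$ over $\RP^2$ has a single zero,
which is non--degenerate. Since $v$ has no zeros and $\gamma$ is a submersion, $s_v$ is transverse.
Let $\Sigma$ be its zero set.

\begin{lemma}\label{lem:Sigma}
The manifold $\Sigma$ is a connected sum of three copies of $\pm M$.
\end{lemma}

\begin{proof}
The part $\Sigma\cap\partial_0N=\{\R v(x):x\in B\}$ is a copy of $B$.
The other part is $\gamma^{-1}(\R e)$. Order each pair in it so that $f(x)-f(y)$ is a non--negative multiple of $e$.
This identifies $\gamma^{-1}(\R e)$ with $(f\times f)^{-1}(H)$, where
\[
  H=\{(m+te,\ m-te) : |m|^2+t^2=1,\ t\ge0\}\subset\R^3\times\R^3
\]
is a hemisphere of $S^3$, and so a $3$--ball.

The map $(f\times f)^{-1}(H)\to H$ is a diffeomorphism except over the two interior points
$(\sqrt2\,e,0)$ and $(0,-\sqrt2\,e)$.
Near the first point, projection to the second factor $\R^3$ is a chart of $H$.
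Hence $(x,y)\mapsto y$ identifies the preimage of a small ball around this point with
$\{y\in M':|f(y)|\le\varepsilon\}\cong B$. The same holds at the second point, with the factors exchanged.
Thus $\gamma^{-1}(\R e)$ is a $3$--ball in which two interior balls have been replaced by copies of $B$.
Gluing the first copy of $B$ to its boundary sphere gives $\Sigma$.
\end{proof}

By Lemma~\ref{lem:ext}, we can choose an extension $F$ of $F_\partial$ over $N$, with its twisted orientation.
Extend $s_v$ to a transverse section $s$ of $F$, and define
\[
  X=s^{-1}(0).
\]
This is a compact $4$--manifold with $\partial X=\Sigma$, and
\begin{equation}\label{eq:split}
  TN|_X\cong TX\oplus F|_X .
\end{equation}
The twisted orientations of $TN$ and $F$ orient $TX$ over the double cover of $X$.
Since $\iota$ reverses both of them, the result descends to an orientation of $X$.

\begin{proposition}\label{prop:spin}
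The manifold $X$ is spin, and $\Sign X\equiv\mu(M)\pmod{16}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:w} and \eqref{eq:split} give $w(TX)=1$, so $X$ is spin.
By Lemma~\ref{lem:Sigma} and fact (d), $\Sign X\equiv\mu(\Sigma)\equiv3\mu(M)\equiv\mu(M)\pmod{16}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:inv}
For given $M$ and $\varphi$, the integer $\Sign X$ does not depend on $v$, $F$ or $s$.
\end{proposition}

\begin{proof}
Let $(v_i,F_i,s_i)$, $i=0,1$, be two choices, with zero sets $X_i$.
The bundles $F_0$, $F_1$ and $I\times F_\partial$ form a bundle over $\partial(I\times N)$ with a twisted
orientation. Extend it over $I\times N$ by Lemma~\ref{lem:ext}.

Join $v_0$ to $v_1$ by vector fields $v_t$ with $df(v_t)=e$ near $\partial B$.
We allow $v_t$ to have zeros, and only require $(t,x)\mapsto v_t(x)$ to be a transverse section over $I\times B$.
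Formula \eqref{eq:sv}, applied to $v_t$, defines a section over $I\times\partial N$, which is again transverse.
Indeed, where $v_t(x)\ne0$ the argument given for $s_v$ applies. Where $v_t(x)=0$, the derivative of $v_t(x)$
in $(t,x)$ maps onto $T_xB$, and so onto $T_xB/\ell$. The zero set of this section is
\[
  Z=\{(t,\ell) : x\in B,\ \ell\subset T_xB,\ v_t(x)\in\ell\}\ \cup\ \bigl(I\times\gamma^{-1}(\R e)\bigr).
\]

Replacing $(t,\ell)$ by $(t,x)$ gives a continuous surjection
\[
  Z\longrightarrow I\times\bigl(B\cup\gamma^{-1}(\R e)\bigr)\cong I\times\Sigma .
\]
Its fiber is $\RP^2$ over a zero of $v_t$, and a point elsewhere. All fibers are thus rationally acyclic.
By fact (e) and Lemma~\ref{lem:Sigma}, we have $H^2(Z;\Q)\cong H^2(\Sigma;\Q)=0$. In particular, $\Sign Z=0$.

Together with $s_0$ and $s_1$, we now have a transverse section over $\partial(I\times N)$.
Extend it to a transverse section over $I\times N$. Its zero set $W$ is a compact $5$--manifold,
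oriented in the same way as $X$, with
\[
  \partial W=(-X_0)\cup Z\cup X_1 .
\]
By fact (c), $0=\Sign\partial W=\Sign X_1-\Sign X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:inv}, $\Sign X$ depends only on $(M,\varphi)$.
An orientation preserving diffeomorphism $h\colon M\to M_1$ carries the whole construction for $(M,\varphi)$
to the one for $(M_1,h\varphi)$. By facts (a) and (b), $\zeta(M)=\Sign X$ is therefore independent of $\varphi$,
and is an invariant of the oriented manifold $M$.
Property \eqref{it:lift} is Proposition~\ref{prop:spin}.

To prove \eqref{it:odd}, let $r$ be a linear reflection of $\R^3$ with $r(e)=e$, and use the embedding $\varphi r$ for
$-M$. This replaces $f$ by $rf$. The spaces $B$, $C$ and $N$ are unchanged, and so is the orientation of $C$,
because $(-M)\times(-M)=M\times M$. Since $r(e)=e$, we may keep the vector field $v$.
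The identity over $\partial_0N$ and the map $r$ over $\partial_1N$ identify the old bundle $F_\partial$ with the new one.
This identification preserves $s_v$ and reverses the twisted orientation.
So for $-M$ we may use the same $F$ and $s$, with the twisted orientation of $F$ reversed.
The zero set is then $-X$, and $\zeta(-M)=\Sign(-X)=-\zeta(M)$.
\end{proof}

\end{document}
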